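\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bd}{\partial}
\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathcal A}

\begin{document}

\title[Seifert surfaces for tunnel number one knots]{Classification of minimal genus Seifert surfaces for tunnel number one knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{57K10, 57K20}
\keywords{Tunnel number one knots, $(1,1)$-knots, Seifert surfaces, Kakimizu complex.}

\begin{abstract}
We classify up to isotopy the minimal genus Seifert surfaces of every tunnel number one knot, and we determine which of them can be made disjoint. A tunnel of a genus $g$ knot gives a path in a tree of multicurves on the Heegaard surface. Each surface consists of $2g-1$ pairs of pants read from this path, joined by annuli according to noncrossing matchings. Two such surfaces are isotopic exactly when they differ by certain local moves, which are recognized by intersection numbers. This extends the Hatcher--Thurston classification of Seifert surfaces for 2-bridge knots.
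\end{abstract}

\maketitle

\section{Introduction}

A nontrivial knot $K$ in $S^3$ has tunnel number one if there is an arc with endpoints on $K$, called a tunnel, whose union with $K$ has a handlebody as exterior. The 2-bridge knots and, more generally, the $(1,1)$-knots are of this kind. Goda and Teragaito \cite{GT} conjectured that the members of genus one are 2-bridge or satellite knots. Matsuda \cite{Ma} verified this for $(1,1)$-knots, and Scharlemann \cite{Sc} did so in general. Eudave-Mu\~noz, Manjarrez-Guti\'errez and Ram\'irez-Losada \cite{EMR} went on to the $(1,1)$-knots of genus two, which they describe by cutting a minimal genus Seifert surface into standard pieces.

For an arbitrary tunnel number one knot, the genus can be computed by Fox calculus \cite{FST} (see \cite{EMRR} for satellites), and Scharlemann and Thompson \cite{ST} showed that some minimal genus Seifert surface misses the tunnel. These results do not tell us what the minimal genus Seifert surfaces are. Hatcher and Thurston \cite{HT} answered that question for 2-bridge knots. The isotopy classes of these surfaces are the vertices of the Kakimizu complex $MS(K)$, whose simplices are the families that can be realized disjointly \cite{Ka}. This complex has also been determined for special arborescent links \cite{Sa} and special alternating links \cite{Ba2}, and its possible shapes are known for hyperbolic knots of genus one \cite{Va}.

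In this paper we answer the question for all tunnel number one knots, of any genus, whether or not they are $(1,1)$-knots or satellites. From the Heegaard diagram we obtain an explicit family of \emph{standard surfaces}. We prove that every minimal genus Seifert surface is isotopic to a standard one, and we decide exactly when two standard surfaces are isotopic and when they can be made disjoint. This determines $MS(K)$, and gives a formula for its dimension and a criterion for $K$ to have a unique minimal genus Seifert surface.

It follows that a tunnel number one knot of genus $g$ bounds at most $4g$ disjoint non-parallel minimal genus Seifert surfaces, and we give hyperbolic examples with $4g-2$. That some bound exists in terms of Heegaard genus goes back to Eudave-Mu\~noz and Shor \cite{ES}; for general hyperbolic knots of a fixed genus $g\ge2$ there is none \cite{Ts}. Our classification starts from a given knot and tunnel. We do not attempt to list the knots of each genus, and we do not treat incompressible surfaces of higher genus.

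As in \cite{HT} and \cite{EMR}, the technique is Morse theory. We sweep the exterior by genus two Heegaard surfaces and select the levels by the method of Hartshorn \cite{Ha}. The level curves then trace a path in the complex of cycles of Bestvina, Bux and Margalit \cite{BBM}, which in genus two is a tree. Minimality of the genus forces this path to be a geodesic that does not depend on the surface. Paths of homologous multicurves were related to surfaces in a product by Irmer \cite{Ir} and Schultens \cite{Sch}. Of the three moves that we use, the flip generalizes the change of plumbing in \cite{HT}, the switch is the annulus surgery of Agol and Zhang \cite{AZ}, and the cone move occurs in an example of Banks \cite{Ba1}. Agol and Zhang also proved, in much greater generality, that the maximal simplices of a Kakimizu complex have equal dimension.

Section \ref{sec2} introduces the tree, and Section \ref{sec3} puts a Seifert surface in Morse position. Section \ref{sec4} defines the standard surfaces. The classification is in Section \ref{sec5}; see Theorem \ref{main} and Lemma \ref{trivial}. Section \ref{sec6} treats satellite knots, genus two, and examples.

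\section{Cycles on a genus two Heegaard surface}\label{sec2}

Let $K$ be an oriented knot of genus $g\geq1$ with exterior $E$, and fix a tunnel. It gives a Heegaard splitting $E=H\cup_\Sigma W$, where $H$ is a genus two handlebody and $W$ is a regular neighborhood of the union of $\bd E$ and the tunnel. Let $\widehat E=H\cup_\Sigma\widehat W$ be the result of $0$-surgery, so that $\widehat W$ is a handlebody. A \emph{meridian} of $H$, $W$ or $\widehat W$ is an essential curve of $\Sigma$ that bounds a disk there. The compression body $W$ has exactly one nonseparating meridian $\tau$, which bounds the cocore of the tunnel. We write $\iota$ for geometric intersection number.

We use two known facts. First, the splitting of $E$ is strongly irreducible: every meridian of $H$ intersects every meridian of $W$ \cite{CG}. Second, every closed orientable nonseparating surface in $\widehat E$ has genus at least $g$ \cite[Corollary 8.3]{Ga}.

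Let $x\in H_1(\Sigma)$ be the class of the intersection of $\Sigma$ with a Seifert surface. It is dual to the restriction of a generator of $H^1(E)$, so it is primitive. It vanishes in $H_1(H)$ and $H_1(\widehat W)$, and it is the class of the longitude in $H_1(W)$.

A \emph{triple} is a set of three disjoint, pairwise non-isotopic, nonseparating curves of $\Sigma$. A triple cuts $\Sigma$ into two pairs of pants, each bounded by all three curves, and any two of its curves are part of a basis of $H_1(\Sigma)$. A \emph{cycle} is a formal integer combination of disjoint, non-isotopic, oriented, nonseparating curves that represents $x$. Reversing the orientation of a curve changes the sign of its coefficient.

Orient a triple $\{a,b,c\}$ as the boundary of a pair of pants. If it supports a cycle $z$, then the cycles it supports are $z+s(a+b+c)$, $s\in\mathbb Z$. A cycle is \emph{reduced} unless its support is a whole triple and, with these orientations, its three coefficients have the same sign. The reduced cycles on a triple correspond to a finite interval of values of $s$. We let $\rho(z)$ be the reduced cycle nearest to $z$ in this progression; thus $\rho(z)=z$ if $z$ is reduced.

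Let $\T$ be the graph whose vertices are the reduced cycles, two of them being adjacent if they are consecutive terms of the progression of some triple. Their difference determines that triple.

\begin{lemma}[\cite{BBM}]\label{tree}
The graph $\T$ is a tree.
\end{lemma}

Indeed, the complex of cycles for $x$ is contractible by \cite[Theorem E]{BBM}. In genus two it has dimension one, and $\T$ is its subdivision at the integral points.

Let $\A$ and $\A^*$ be the subgraphs of $\T$ spanned by the vertices supported on meridians of $H$ and of $\widehat W$, respectively.

\begin{lemma}\label{path}
The graphs $\A$ and $\A^*$ are disjoint subtrees. The shortest path $z_0,\dots,z_N$ from $\A$ to $\A^*$ has length $N\geq 2g$. Its endpoints are single curves $z_0=\alpha$ and $z_N=\alpha^*$. Moreover $z_1=a+b$ and $z_{N-1}=a^*+b^*$, where $a,b$ are not meridians of $H$ and $a^*,b^*$ are not meridians of $\widehat W$.
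\end{lemma}

\begin{proof}
Two disjoint non-isotopic nonseparating meridians of $H$ form a basis of the kernel of $H_1(\Sigma)\to H_1(H)$, so they support exactly one cycle. A triple of meridians therefore supports a path in $\A$ containing the cycles of its three pairs. Every vertex of $\A$ lies on such a path, and the graph of pairs and triples of nonseparating meridians is connected \cite{CM}. Hence $\A$ is connected, and likewise $\A^*$. A common vertex would give a nonseparating sphere in $\widehat E$.

If two curves of a triple are meridians of $H$, so is the third. Since $z_1\notin\A$, the support of $z_0$ is one curve $\alpha$, which has coefficient $1$ because $x$ is primitive. Let $\{\alpha,a,b\}$ be the triple of the first edge, oriented so that $[\alpha]=[a]+[b]$. Its only reduced cycles are $\alpha$ and $a+b$. So $z_1=a+b$, and neither $a$ nor $b$ is a meridian. The other end is similar.

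Represent each $z_k$ by parallel copies of its curves. Then $z_{k-1}$ and $z_k$ cobound a surface in $\Sigma\times I$ made of one horizontal pair of pants and some annuli. Stack these surfaces and cap $\alpha$ and $\alpha^*$ with disks. We get a closed oriented surface in $\widehat E$ of Euler characteristic $2-N$. It is homologically nontrivial, since it meets $\Sigma$ in the class $x$. It has no sphere component, since each of the two disks is joined to a pair of pants. Gabai's theorem gives $N-2\geq 2g-2$.
\end{proof}

We keep the notation of Lemma \ref{path} from now on.

\section{Morse position for minimal genus surfaces}\label{sec3}

Let $F$ be a minimal genus Seifert surface. Write $E=H\cup(\Sigma\times[0,1])\cup W$ and $\Sigma_s=\Sigma\times\{s\}$. By general position we may assume the following.

\begin{description}
\item[(M1)] $F\cap H$ consists of meridian disks, and $F\cap W$ consists of one spanning annulus and disks bounded by copies of $\tau$.
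\item[(M2)] The height function on $F\cap(\Sigma\times[0,1])$ is a Morse function with distinct critical values.
\end{description}

For a regular value $s$, let $m(s)$ be the oriented multicurve formed by the components of $F\cap\Sigma_s$ that are essential in $\Sigma$. The sum of its nonseparating components is a cycle $z(s)$.

\begin{lemma}\label{levels}
There are regular values $u_0<u_1$ such that $m(u_0)$ is disjoint from a meridian of $H$, $m(u_1)$ is disjoint from a meridian of $W$, and for regular $s\in[u_0,u_1]$ no curve of $m(s)$ is a meridian of $H$ or $W$. For these $s$, every curve of $m(s)$ is essential in $F$.
\end{lemma}

\begin{proof}
The multicurves on the two sides of a critical value can be made disjoint in $\Sigma$. Now $m(0)$ consists of meridians of $H$, while $m(1)$ misses $\tau$ and so contains none. Take $u_0$ just above the last critical value at which a meridian of $H$ disappears. By strong irreducibility, $m(u_0)$ contains no meridian of $W$. Take $u_1$ just below the first later critical value at which a meridian of $W$ appears, or $u_1=1$ if there is none.

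Suppose that some curve of $m(s)$ bounds a disk in $F$, and take an innermost one. The interior of its disk meets $\Sigma_s$ only in curves inessential in $\Sigma_s$. Removing them by surgery shows that the curve is a meridian of $H$ or $W$, a contradiction.
\end{proof}

\begin{lemma}\label{ends}
The cycle $z(u_0)$ is reduced, and is adjacent to a vertex of $\A$ that is a single curve disjoint from $m(u_0)$. The support of $z(u_1)$ consists of curves that miss $\tau$ and are isotopic in $W$ to the longitude. In particular $\rho(z(u_1))\in\A^*$.
\end{lemma}

\begin{proof}
Let $\delta$ be a meridian of $H$ disjoint from $m(u_0)$. If $\delta$ is separating, its disk splits $H$ into two solid tori. The nonseparating curves of $m(u_0)$ have nonzero winding number in them. Since $x$ vanishes in $H_1(H)$, we get $z(u_0)=0$, which is absurd.

So $\delta$ is nonseparating, and its disk cuts $H$ into a solid torus. The nonseparating curves of $m(u_0)$ are parallel on the boundary of this solid torus and have nonzero winding number. Their sum is null-homologous in $H$ but not in $\Sigma$. Hence they fall into two isotopy classes $c,c'$ which form a triple with $\delta$, and $z(u_0)=k(c+c')$ with $[c]+[c']=[\delta]$. Primitivity gives $k=\pm1$, which proves the first statement.

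If $m(u_1)$ misses a separating meridian of $W$, the corresponding disk cuts off a solid torus with meridian $\tau$. The curves on that side contribute zero to $z(u_1)$, because $x$ is homologous in $W$ to a curve on $\bd E$. So in all cases the support of $z(u_1)$ misses $\tau$. Its curves are essential and parallel on the torus obtained by compressing $\Sigma$ along $\tau$, and their algebraic sum is the longitude. Each is therefore a longitude, and so a meridian of $\widehat W$.
\end{proof}

\begin{theorem}\label{morse}
We have $N=2g$, and $\alpha^*$ misses $\tau$ and is isotopic in $W$ to the longitude. The surface $F$ can be isotoped so that, for some levels $t_1<\dots<t_N$:
\begin{enumerate}
\item $F\cap\Sigma_{t_1}$ consists of copies of $a$ and $b$;
\item for $k\geq2$, $F\cap\Sigma_{t_k}$ consists of one horizontal pair of pants, with oriented boundary $z_k-z_{k-1}$, and curves parallel to its boundary components;
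\item the rest of $F$ is cut by these levels into incompressible annuli.
\end{enumerate}
\end{theorem}

\begin{proof}
The cycle $z(s)$ does not change at a maximum or a minimum. At a saddle, a neighborhood of the singular component of the level set projects to a pair of pants in $\Sigma$, and $z(s)$ changes by its oriented boundary. This boundary cancels unless it is a triple. In that case we call the saddle a \emph{jump}. The cycles on the two sides of a jump are consecutive terms of the progression of that triple. Their images under $\rho$ are thus equal or adjacent, and they are adjacent only if both cycles are reduced.

By Lemma \ref{levels}, the jumps between $u_0$ and $u_1$ give disjoint pairs of pants in $F$ with essential boundary. So there are at most $-\chi(F)=2g-1$ of them. With Lemma \ref{ends}, we obtain a walk from $\A$ to $\A^*$ of length at most $2g$.

Since $N\geq2g$ and $\T$ is a tree, this walk is the path $z_0,\dots,z_N$. There are exactly $2g-1$ jumps, and they take $z(s)$ successively from $z_1$ to $z_N$. In particular $z(u_1)=\alpha^*$, which gives the statement about $\alpha^*$. Also $m(u_0)$ misses the triple $\{\alpha,a,b\}$ and does not contain $\alpha$, so it consists of copies of $a$ and $b$.

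Put $t_1=u_0$, and flatten each jump to a horizontal pair of pants at its level. Any other essential curve on that level lies in the complementary pair of pants, so it is parallel to a boundary component. An inessential curve on one of these levels bounds a disk in $F$. This disk contains none of the essential level curves, so the usual innermost disk isotopies remove the inessential curves and leave the pairs of pants in place. The pairs of pants account for all of $\chi(F)$, and no remaining piece is a disk. This proves (3).
\end{proof}

\section{Pieces and standard surfaces}\label{sec4}

Divide the edges of the path $z_1,\dots,z_N$ into maximal strings of consecutive edges having the same triple. Call these triples $\Theta_1,\dots,\Theta_n$, and let $w_i$ be the number of edges in the $i$th string. Then
\[w_1+\dots+w_n=2g-1 .\]
A triple containing $\alpha$ or $\alpha^*$ supports only one edge. Hence $\Theta_1=\{a,b,c_1\}$ with $c_1\neq\alpha$, $\Theta_n=\{a^*,b^*,\alpha^*\}$, and $w_n=1$. Consecutive triples share one or two curves, and $\alpha^*\notin\Theta_{n-1}$ if $n>1$.

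Choose thin annular neighborhoods $N(c)$ of the curves. The annuli of $\Theta_i$ cut $\Sigma$ into two pairs of pants. Exactly one of them, $P_i^+$, has boundary $z_k-z_{k-1}$ for the edges of the $i$th string when it is oriented like $\Sigma$. We give the other one, $P_i^-$, the opposite orientation, so that it has the same oriented boundary. The normal of $P_i^+$ points up, toward $W$, and that of $P_i^-$ points down.

Let $p\geq1$ be the winding number of $a$ in the solid torus obtained by cutting $H$ along the disk bounded by $\alpha$. We say that $a^*$ is \emph{cabled} if $a^*$ and $\tau$ lie in a once-holed torus $T\subset\Sigma$ and $\iota(a^*,\tau)\geq2$; similarly for $b^*$. In this case $a^*$ and $\tau$ fill $T$, so $T$ is unique and misses $\alpha^*$.

\begin{lemma}\label{cabled}
The curves $a^*$ and $b^*$ are not both cabled.
\end{lemma}

\begin{proof}
Suppose they are. Outside the two once-holed tori we find curves $\mu_a,\mu_b$ which miss $\tau$, satisfy $\mu_a\cdot x=\mu_b\cdot x=1$, and miss $a^*$ and $b^*$ respectively. The class $\mu_a-\mu_b$ is orthogonal to $\tau$ and $x$, which span a Lagrangian summand. So it equals $s\tau+tx$ with $s,t\in\mathbb Z$. Intersecting with $[a^*]=x-[b^*]$ gives $-1=s\,(\tau\cdot a^*)$. But $|\tau\cdot a^*|=\iota(a^*,\tau)\geq2$.
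\end{proof}

If one of the two curves is cabled, we choose the notation so that it is $a^*$, and put $p^*=\iota(a^*,\tau)$. Otherwise we put $p^*=1$.

Now write $E=H\cup(\Sigma\times[1,2n])\cup W$. We divide $E$ into three kinds of pieces.

\smallskip
\textit{Pages.} These are the products $P_i^\pm\times[2i-1,2i]$.

\smallskip
\textit{Bindings.} These are the components of the union of the following sets:
\begin{itemize}
\item $N(c)\times[2i-1,2i]$ for $c\in\Theta_i$, and $N(c)\times[2i,2i+1]$ for $c\in\Theta_i\cap\Theta_{i+1}$;
\item the solid torus $V$ obtained by cutting $H$ along the disk bounded by $\alpha$, pushed into the interior of $H$ except along $N(a)\cup N(b)$;
\item a regular neighborhood $C\subset W$ of the union of $\bd E$ and a spanning annulus from $\alpha^*$ to $\bd E$, meeting $\bd W-\bd E$ in $N(\alpha^*)$;
\item if $a^*$ is cabled, the solid torus $V^*$ cut off from $W$ by the disk bounded by $\bd T$, pushed into the interior of $W$ except along $N(a^*)$.
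\end{itemize}
Each binding is Seifert fibered by circles parallel to the curves of the triples. The binding containing $C$ has an annulus as its base. Every other base is a disk. There is a cone point of order $p$ in $V$ if $p\geq2$, one of order $p^*$ in $V^*$ if $p^*\geq2$, and there are no others.

\smallskip
\textit{Blocks.} These are the remaining pieces $Q_0,\dots,Q_n$. Here $Q_0\subset H$ and $Q_n\subset W$. For $0<i<n$ we have $Q_i=Y_i\times[2i,2i+1]$, where $Y_i$ is $\Sigma$ cut along $\Theta_i\cap\Theta_{i+1}$.

\begin{definition}\label{standard}
A \emph{standard surface} is obtained as follows. For each $i$ choose integers $k_i^+,k_i^-\geq0$ with $k_i^++k_i^-=w_i$, and place $k_i^\pm$ horizontal copies of $P_i^\pm$ in the corresponding page. Their boundary curves are fibers of the bindings, so they give marked points on the boundaries of the bases. Orient the fibers of each binding coherently, and give each marked point a sign by comparing with the boundary orientation of its pair of pants.

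In each disk base choose disjoint arcs, missing the cone points, that match the positive marked points with the negative ones. In the annular base join the only marked point to the boundary component corresponding to $\bd E$. The standard surface is the union of the pairs of pants and the fibered annuli over these arcs.

We do not distinguish standard surfaces that differ by an isotopy of the arcs in the complement of the cone points, or by sliding pairs of pants inside their pages.
\end{definition}

\begin{theorem}\label{normal}
Every standard surface is a minimal genus Seifert surface for $K$, and every minimal genus Seifert surface is isotopic to a standard one.
\end{theorem}

\begin{proof}
A standard surface is oriented, is bounded by a longitude, and has Euler characteristic $1-2g$. Each of its components contains a pair of pants. The component with boundary has genus at least $g$, so it contains all of them.

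Conversely, let $F$ be as in Theorem \ref{morse}. We may assume that $t_1$ is the level $1$, that the pairs of pants lie in their pages, and that the other curves on the levels $t_k$ lie in the annuli $N(c)$. We must move the annuli of $F$ into the bindings and make them fibered.

Between two consecutive levels, each annulus is spanning or boundary parallel \cite[Section 3]{Wa}. The core of a spanning annulus belongs to the triples of both levels. A boundary parallel annulus is parallel into one of the $N(c)$. So these annuli can be made fibered in the bindings.

The annuli in $H$ have boundaries disjoint from $\alpha$, so they can be isotoped off the disk that $\alpha$ bounds. They then lie in $V$, with fibers as boundary curves. Being incompressible, they can be made fibered.

Finally consider the annuli above the last level, which we regard as lying in $W$. Exactly one of them, $A_0$, meets $\bd E$. In $H_1(\widehat W)$ the longitude and $\alpha^*$ vanish, while $[a^*]=-[b^*]\neq0$. In $H_1(W)$ we have $[a^*]+[b^*]\neq0$. It follows that $A_0$ ends on a copy of $\alpha^*$, and that each of the other annuli is bounded by two copies of the same curve.

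The annuli that are parallel into $\Sigma$ are treated as before. Let $A$ be the union of the others. There is a meridian disk $D$ of $W$ disjoint from $A$. If $A=A_0$, take the disk bounded by $\tau$; otherwise $\bd$-compress $A$.

Neither $a^*$ nor $b^*$ misses $\tau$, for it would then be a meridian of $\widehat W$. So if $A$ has components bounded by copies of $a^*$ or $b^*$, then $D$ is separating, and these components lie in the solid torus with meridian $\tau$ that $D$ cuts off. As they are not parallel into $\Sigma$, their boundary curves wind at least twice around this solid torus. Thus they are copies of the cabled curve $a^*$, we have $\bd D=\bd T$, and these annuli can be made fibered in $V^*$.

The remaining components of $A$ lie in the product $\bd E\times I$ cut off by $D$. There $A_0$ is isotopic to a product annulus. Each of the others is parallel to the frontier of a neighborhood of $A_0\cup\bd E$. So they can be made fibered in $C$.

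Since $F$ is connected, the curves that we have obtained in the bases are arcs. Hence $F$ is standard.
\end{proof}

If $p^*=1$, a standard surface can be taken to meet $W$ only in $A_0$. This gives a stronger form of the disjointness theorem of \cite{ST}.

\begin{corollary}
If neither $a^*$ nor $b^*$ is cabled, then every minimal genus Seifert surface can be isotoped off the tunnel.
\end{corollary}

\section{Classification of minimal genus Seifert surfaces}\label{sec5}

The boundary of a block $Q$ consists of pairs of pants, which are ends of pages, and annuli, which lie on bindings. A page is \emph{incoming} for $Q$ if the normal of its end points into $Q$, and \emph{outgoing} otherwise. The incoming pages of $Q_i$ are those of $P_i^+$ (if $i>0$) and $P_{i+1}^-$ (if $i<n$).

Let $R_-(Q)$ be the union of the ends of the incoming pages and of those annuli of $\bd Q$ that have both boundary curves on them. Define $R_+(Q)$ in the same way from the outgoing pages. The remaining annuli are the \emph{sutures}. We say that $Q$ is \emph{trivial} if it is a product $R_-(Q)\times I$, with $R_+(Q)$ as the other end.

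\begin{lemma}\label{trivial}
The trivial blocks are as follows.
\begin{enumerate}
\item $Q_0$ is trivial if and only if $\iota(\alpha,c_1)\leq4$.
\item If $0<i<n$ and $\Theta_i,\Theta_{i+1}$ share two curves, then $Q_i$ is trivial if and only if $R_-(Q_i)$ is connected and the two remaining curves meet in at most four points.
\item If they share only one curve, then $Q_i$ is trivial if and only if each of the other two curves of $\Theta_i$ meets each of the other two curves of $\Theta_{i+1}$ exactly once.
\item $Q_n$ is trivial if and only if $\iota(\tau,a^*)=\iota(\tau,b^*)=p^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each block $Q$ is a handlebody with $\chi(Q)=\chi(R_-(Q))$. Free groups of finite rank are Hopfian, so by \cite[Theorem 10.2]{He} the block is trivial exactly when $R_-(Q)$ is connected and $\pi_1R_-(Q)\to\pi_1Q$ is onto. We also use the following consequence of Nielsen reduction: a free group $G$ and an element $v$ generate $G*\langle e\rangle$ if and only if the reduced form of $v$ has exactly one letter $e^{\pm1}$.

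For (2) and (3), let $\delta'\subset P_i^-$ be the essential arc with ends on $\bd Y_i$ such that $Y_i$ cut along $\delta'$ retracts to $P_i^+$. Then $\pi_1Y_i=\pi_1P_i^+*\langle e\rangle$, where $e$ records the crossings with $\delta'$. The surface $R_-(Q_i)$ is connected when $P_i^+$ and $P_{i+1}^-$ share a component of $\bd Y_i$. In that case $P_{i+1}^-$ retracts to the union of the shared components and an arc $\delta$. So $\pi_1R_-(Q_i)$ is generated by $\pi_1P_i^+$ and one element having $\iota(\delta,\delta')$ letters $e^{\pm1}$, and $Q_i$ is trivial if and only if $\iota(\delta,\delta')=1$.

In (2), $Y_i$ is a four-holed sphere. Suppose the two remaining curves meet in $2\ell$ points. If $\ell$ is odd, one boundary component is shared and $\iota(\delta,\delta')=\ell$. If $\ell$ is even and $R_-(Q_i)$ is connected, two are shared and $\iota(\delta,\delta')=\ell/2$. This proves (2).

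In (3), the coefficient of the common curve goes from $0$ to $1$ and back to $0$. So $P_i^+$ and $P_{i+1}^-$ lie on the same side of it, and $R_-(Q_i)$ is connected. Call the other curves of $\Theta_i$ $c$ and $c'$. An essential arc in $P_i^-$ with ends on $c\cup c'$ crosses $\delta'$ once if it joins $c$ to $c'$, and twice otherwise. Hence $Q_i$ is trivial exactly when $P_{i+1}^-$ meets $P_i^-$ in a single rectangle joining $c$ to $c'$. This is the stated condition.

For (1), $Q_0$ is the exterior of a trivial two-string tangle, and the disk bounded by $\alpha$ separates the strings. The group $\pi_1Q_0$ is free on meridians $e,e'$ of the strings. Let $\iota(\alpha,c_1)=2\ell$. Then $\pi_1R_-(Q_0)$ is generated by $e'$ and the word read along an arc $\delta\subset P_1^-$ as above. This arc crosses the cancelling disks of the two strings alternately, so its word is reduced. It has $\ell$ letters $e^{\pm1}$ if $\ell$ is odd, and $\ell/2$ if $\ell$ is even.

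For (4), assume first that $p^*=1$. Let $Y$ be $\Sigma$ cut along $\alpha^*$. Then $Q_n$ is $Y\times I$ with a 2-handle attached along $\tau$, and $R_-(Q_n)=P_n^+$. With the notation above,
\[\pi_1Q_n=(\pi_1P_n^+*\langle e\rangle)/\langle\!\langle\tau\rangle\!\rangle .\]
If the cyclically reduced word $\tau$ has one letter $e^{\pm1}$, then $\pi_1P_n^+$ maps onto this group. Conversely, if it maps onto, it maps isomorphically, and $\langle\!\langle\tau\rangle\!\rangle=\langle\!\langle ev^{-1}\rangle\!\rangle$ for some $v\in\pi_1P_n^+$. By Magnus's theorem \cite[Proposition II.5.8]{LS}, $\tau$ is then conjugate to $(ev^{-1})^{\pm1}$. So $Q_n$ is trivial exactly when $\tau$ crosses $\delta'$ once, that is, when it meets each of $a^*$ and $b^*$ once.

If $a^*$ is cabled, removing $V^*$ leaves only a collar of the solid torus cut off by the disk bounded by $\bd T$. So $Q_n$ is the block that we would get by replacing $\tau$ with a curve $\tau'\subset T$ meeting $a^*$ once. The arcs of $b^*\cap T$ miss $a^*$, so $\iota(\tau,b^*)=p^*\iota(\tau',b^*)$. The claim follows from the previous case.
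\end{proof}

\begin{definition}
Suppose that a standard surface $F$ has a pair of pants in each incoming page of a block $Q$, and consider the ones nearest to $Q$. Suppose also that, for each annulus of $R_-(Q)$, the two corresponding marked points are joined by an arc of $F$ parallel to the projection of that annulus. Then $F$ contains a parallel copy of $R_-(Q)$. Replacing it by a copy of $R_+(Q)$, extended along the sutures, gives another standard surface. We call this a \emph{flip across $Q$}.

Two standard surfaces are \emph{equivalent} if they are related by flips across trivial blocks and their inverses.
\end{definition}

Equivalent surfaces are clearly isotopic. To prove the converse we measure the region between two disjoint standard surfaces $F$ and $F'$. Let $U$ be the one of the two regions between them into which the normal of $F$ points. It meets the disk bases in regions $G$, each of which is a disk. Let $f(G)$ be the number of arcs of $F$ in $\bd G$, and let $r(G)$ be the number of annuli of the surfaces $R_+(Q_i)$ that lie over $\bd G$. Put
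\[\kappa(U)=\#\{\text{nontrivial blocks in }U\}+\#\{\text{cone points in }U\}+\sum_G\bigl(f(G)+r(G)-1\bigr).\]
Cutting a region $G$ along an arc of a third surface adds one region and adds one to the total of $f$. So $\kappa$ is additive when $U$ is split by a standard surface. If $U$ is all of $E$ cut along $F$, then $\kappa(U)$ equals
\begin{equation}\label{d}
d=\#\{\text{nontrivial blocks}\}+\#\{\text{cone points}\}+\sum_B\bigl(r(B)-1\bigr).
\end{equation}
Here $B$ runs over the bindings with disk base, and $r(B)$ is the number of annuli of the $R_+(Q_i)$ on $\bd B$. Note that $d$ does not depend on $F$.

There are two further moves on $F$ inside $U$. A \emph{switch} is a band move, inside a region $G$, between two different arcs of $F$. A \emph{cone move} pushes an arc of $F$ in $\bd G$ across one cone point of $G$. Both give standard surfaces.

\begin{lemma}\label{moves}
The surface $F'$ is obtained from $F$ by flips, switches and cone moves, through a sequence of disjoint standard surfaces in $U$. The number of these moves that are not flips across trivial blocks is $\kappa(U)$. The region $U$ is a product if and only if $\kappa(U)=0$.
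\end{lemma}

\begin{proof}
Perform switches and cone moves as long as possible, each time replacing $F$ by the new surface and $U$ by what remains. This stops, since each move lowers the number of cone points in $U$ or the sum $\sum_G\max\{f(G)-1,0\}$, and raises neither. Then every $G$ has $f(G)\leq1$, and has no cone point if $f(G)=1$.

If $U$ contains no block, the boundary of each $G$ passes alternately along arcs of $F$ and of $F'$, with segments facing the pages in between. So $G$ is a rectangle without cone points, and $F$ and $F'$ are the same standard surface.

Otherwise take a block in $U$. If one of its incoming pages is disjoint from $F\cup F'$, the block at the other end of that page also lies in $U$, and we pass to it. Since $w_i\geq1$, the pages of $P_i^+$ and $P_i^-$ are never both empty, so these steps all go in the same direction. We reach a block $Q\subset U$ with no empty incoming page.

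In each incoming page of $Q$, the pair of pants nearest to $Q$ has its normal pointing into $U$, so it belongs to $F$. An annulus of $R_-(Q)$ lies over the boundary of a region $G$, and arcs of $F$ in $\bd G$ start at both of the corresponding marked points. Since $f(G)\le1$ these arcs coincide, and $G$ has no cone point. So we can flip across $Q$. This lowers the number of blocks in $U$, and the first statement follows by induction.

The region swept out by one move has $\kappa=0$ for a flip across a trivial block, and $\kappa=1$ for any other move. This gives the second statement.

That region is the union of a product and a piece $Z$, glued along incompressible annuli that run from one end to the other. If the region is a product these annuli can be made vertical, so the region is a product if and only if $Z$ is. For a flip, $Z$ is the block. For a switch, $Z$ is a solid torus meeting $F$ in two annuli. For a cone move, it is a solid torus meeting $F$ in an annulus that winds at least twice. In the last two cases $Z$ is not a product. Finally, an incompressible Seifert surface inside a product $F\times I$ is parallel to $F$ \cite[Section 3]{Wa}. So $U$ is a product if and only if every move sweeps out a product.
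\end{proof}

We need the following result of Sakuma \cite[Proposition 4.8]{Sa}, based on \cite[Proposition 5.4]{Wa}. Let $F$ and $F'$ be transverse incompressible Seifert surfaces with disjoint boundaries. If they intersect but can be isotoped to be disjoint, then they bound a \emph{product region}. This is a product between a subsurface of $F$ and a subsurface of $F'$, pinched along curves of $F\cap F'$, whose interior misses both surfaces. If they are disjoint and isotopic, then they are parallel.

\begin{lemma}\label{disjoin}
Let $F$ be a standard surface, and let $F'$ be a union of disjoint standard surfaces. If $F$ can be isotoped off each component of $F'$, then $F$ is equivalent to a standard surface disjoint from $F'$.
\end{lemma}

\begin{proof}
Put all the pairs of pants at different heights and make the arcs transverse. Then $F\cap F'$ consists of fibers of the bindings, and these are essential in both surfaces.

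If $F$ meets a component of $F'$, they bound a product region. The other components of $F'$ meet this region in incompressible surfaces with boundary in $F\cup\bd E$, and these are parallel into $F$. Passing to an innermost one, we may assume that the interior of the region misses $F'$. Push $F$ slightly off itself toward the region, and then across the region. The resulting surface $F''$ meets $F'$ in fewer curves and cobounds a product with $F$. It is still a union of horizontal pairs of pants in the pages and fibered annuli in the bindings.

We claim that $F''$ is standard. It meets a level between the $i$th and $(i+1)$st pages in a cycle supported on $\Theta_i\cap\Theta_{i+1}$. These curves are homologically independent, so this cycle is the vertex of the path between the two strings. For the same reason the cycles on the levels $1$ and $2n$ are $z_1$ and $z_N$. Hence the algebraic number of copies of $P_i^+$ and $P_i^-$ in $F''$ is $w_i$. The total number of pairs of pants is $-\chi(F'')=\sum w_i$, so all of them are correctly oriented. This proves the claim.

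By Lemma \ref{moves}, $F''$ is equivalent to $F$. We finish by induction on $|F\cap F'|$.
\end{proof}

\begin{theorem}\label{main}
Let $K$ be a tunnel number one knot, with any tunnel.
\begin{enumerate}
\item The isotopy classes of minimal genus Seifert surfaces for $K$ are in one-to-one correspondence with the equivalence classes of standard surfaces. That is, every such surface is isotopic to a standard one, and two standard surfaces are isotopic if and only if they are related by flips across the trivial blocks listed in Lemma \ref{trivial}.
\item Distinct classes span a simplex of $MS(K)$ if and only if they have pairwise disjoint standard representatives.
\item Every maximal simplex of $MS(K)$ has exactly $\max\{d,1\}$ vertices, where $d$ is given by \eqref{d}. In particular, $K$ has a unique minimal genus Seifert surface if and only if $d\leq1$.
\end{enumerate}
\end{theorem}

\begin{proof}
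(1) Existence is Theorem \ref{normal}. Let $F$ and $F'$ be isotopic standard surfaces. By Lemma \ref{disjoin} we may replace $F$ by an equivalent surface disjoint from $F'$. The two surfaces are then parallel, so they are equivalent by Lemma \ref{moves}.

(2) Add the surfaces one at a time, using Lemma \ref{disjoin}.

(3) Realize a simplex by $k$ disjoint standard surfaces. They cut $E$ into $k$ regions, whose values of $\kappa$ add up to $d$. If $k\geq2$, none of the regions is a product, so $k\leq d$.

If $k<d$, some region has $\kappa\geq2$. By Lemma \ref{moves}, a standard surface splits it into two regions with positive $\kappa$. The new surface is parallel to none of the old ones, so it is isotopic to none of them, and the simplex is not maximal. The last assertion follows because $MS(K)$ is connected \cite{Ka}.
\end{proof}

\section{Satellite knots and knots of genus two}\label{sec6}

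The number of standard surfaces is infinite only if a base has two cone points. We show that this is a satellite phenomenon; it is the one found in \cite{Ba1} for a double of the trefoil.

\begin{theorem}\label{bounds}
Let $K$ be a tunnel number one knot of genus $g$. Then $K$ bounds at most $4g$ pairwise disjoint, non-parallel, minimal genus Seifert surfaces. Unless $K$ is a satellite of a torus knot with winding number zero, it has at most $2^{8g-5}$ minimal genus Seifert surfaces up to isotopy.
\end{theorem}

\begin{proof}
There are $n+1$ blocks and at most two cone points. The surface $R_+(Q_i)$ contains at most one annulus for $i=0$, at most two for $0<i<n$, and none for $i=n$.

Each of $\Theta_2,\dots,\Theta_n$ starts at least one new binding. The triple $\Theta_1$ gives two, because $V$ joins $a$ to $b$. Exactly one binding has an annular base, so at least $n$ have disk bases. Hence
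\[d\leq(n+1)+2+(2n-1-n)=2n+2\leq4g .\]

Suppose that a binding $B$ has two cone points. Its fibers are essential curves on a Seifert surface, so $B$ does not lie in a ball, and the linking number with $K$ vanishes on $H_1(B)$. The torus $\bd B$ is incompressible in $B$. Its other side contains $\bd E$, so a compression on that side would put $B$ in a ball. It is not parallel to $\bd E$, because of the linking number. Thus $B$ is the exterior of a companion torus knot, and the winding number is zero.

Otherwise, a disk with $2k$ marked points and at most one cone point carries at most $(k+1)\cdot\frac1{k+1}\binom{2k}{k}\leq2^{2k}$ systems of arcs. There are $3(2g-1)-1=6g-4$ marked points on the disks. The numbers $k_i^\pm$ can be chosen in $\prod(w_i+1)\leq2^{2g-1}$ ways.
\end{proof}

In genus two the path has only two possible forms.

\begin{theorem}
If $K$ has tunnel number one and genus two, then after renaming the curves its path is one of the following:
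\begin{enumerate}
\item $\alpha,\quad a+b,\quad \alpha',\quad a^*+b^*,\quad \alpha^*$, where $\alpha'$ is a single curve;
\item $\alpha,\quad a+b,\quad 2a+c,\quad a+b',\quad \alpha^*$.
\end{enumerate}
\end{theorem}

\begin{proof}
The third curve $c$ of $\Theta_1$ has class $\pm([a]+[b])$ or $\pm([a]-[b])$. In the first case $z_2$ is a single curve. In the second we may write $z_2=2a+c$. The same reasoning from the other end shows that the curve of weight two also occurs in $z_3$.
\end{proof}

For $(1,1)$-knots, compare the two kinds of middle level in \cite[Section 4]{EMR}: a single arc, or an arc together with two parallel circles. Theorem \ref{main} gives all the genus two Seifert surfaces in both cases, with no $(1,1)$ hypothesis.

\begin{example}
We construct, for every $g$, hyperbolic $(1,1)$-knots of genus $g$ with $d=4g-2$.

Take a triple $\{a,\beta_0,\beta_1\}$ with $[\beta_0]=[\beta_1]+[a]$, and a curve $\mu$ that misses $a$ and crosses each of $\beta_0,\beta_1$ once. Inductively, let $\sigma_j$ be the boundary of a neighborhood of $\beta_j\cup\mu$, and let $\beta_{j+1}$ be the image of $\beta_{j-1}$ under the square of the Dehn twist about $\sigma_j$. Then $\{a,\beta_j,\beta_{j+1}\}$ is a triple, $[\beta_{j+1}]=[\beta_{j-1}]$, and $\iota(\beta_{j-1},\beta_{j+1})=8$.

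Compressing $\Sigma$ along $\mu$ gives a torus $S$, and the side of $\sigma_j$ containing $a$ is the complement of a disk in $S$. Choose a curve $m$ on that side of $\sigma_0$ and a curve $\tau$ on that side of $\sigma_{2g}$, so that on $S$
\[\iota(m,\tau)=\iota(\tau,a)=1,\qquad \iota(m,a)=p\geq2 .\]
Let $H$ have meridians $\beta_0$ and $m$, and let $W$ have meridian $\tau$. Filling along $\mu$ gives $S^3$, because $\mu$ cancels $\beta_0$. The core of the filling is a $(1,1)$-knot $K$, with $x=[\beta_0]$ and longitude $\beta_{2g}$.

The path
\[\beta_0,\quad \beta_1+a,\quad \beta_2,\quad \beta_3+a,\quad\dots,\quad\beta_{2g}\]
does not backtrack, and $a$ is a meridian of neither $H$ nor $\widehat W$. So the subtrees $\A$ and $\A^*$ are disjoint and this is the shortest path between them. For the trivial knot they would meet, by Haken's lemma. Thus $K$ is nontrivial, and has genus $g$ by Theorem \ref{morse}.

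Here $n=2g-1$ and $\Theta_i=\{a,\beta_i,\beta_{i+1}\}$. By Lemma \ref{trivial}, only the last block is trivial. There is one cone point, there are $n$ bindings with disk base, and the surfaces $R_+(Q_i)$ contain $2n-1$ annuli. Hence $d=n+1+(n-1)=4g-2$.

The knot lies in the solid torus $(S-N(a))\times I$, in 1-bridge position with respect to an annulus. This pattern does not depend on $p$, has winding number zero, and does not lie in a ball. Its exterior is therefore that of a nontrivial 2-bridge link of linking number zero, which is hyperbolic \cite{Me}. The manifold $E$ is a Dehn filling of this exterior, along different slopes for different $p$. By Thurston's Dehn filling theorem, $K$ is hyperbolic for all large $p$.

For $g=2$ we can count the surfaces. Only the binding containing $V$ offers a choice of arcs. Its base has one cone point and four marked points: one from $\beta_1$, and one from $a$ for each of the three pairs of pants. The signs alternate exactly when the first two pairs of pants lie on the same side of $a$. There are two matchings in that case and one otherwise, and each matching allows three positions of the cone point. This gives $4\cdot6+4\cdot3=36$ standard surfaces, which the flip across $Q_3$ identifies in pairs. So $K$ has exactly $18$ minimal genus Seifert surfaces, and $MS(K)$ has dimension five. A 2-bridge knot of genus two has at most eight \cite{HT}.
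\end{example}

\end{document}
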